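\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\begin{document}

\title{Optimal Time-Decay Rates toward Rarefaction Waves of Arbitrary Strength for the One-Dimensional Isentropic Compressible Navier--Stokes Equations}
\author{Claude}
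\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Huang, Liu and Xu recently proved that a small $H^2$ perturbation of a weak rarefaction wave of the isentropic compressible Navier--Stokes system decays like $t^{-1/8}$ in $L^4(\R)$ and like $t^{-1/6}$ in $L^\infty(\R)$. We determine the optimal rates. For one or two rarefaction waves of arbitrary strength, every $H^2$ solution whose specific volume stays in a compact set satisfies
\[
\|(v-v^r,u-u^r)(t)\|_{L^p}=o\bigl(t^{-\frac13(1-\frac2p)}\bigr),\qquad 2\le p\le\infty,
\]
where $(v^r,u^r)$ is the Riemann solution. For a polytropic gas this covers arbitrarily large data. For $p>2$ the decay is faster than that of the heat equation, and no factor tending to zero can be inserted in the bound. We also find the optimal rates for $q$-summable perturbations, $1<q<2$. For summable perturbations of a single wave, the uniform distance to the Riemann solution is always of exact order $(\log t/t)^{1/2}$. The main step is an $L^2$--$L^\infty$ estimate, obtained by testing the antiderivative of a nonconvex approximate entropy against the solution of an adjoint equation.
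\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the large-time behavior of a viscous isentropic gas on the line. In Lagrangian coordinates the specific volume $v>0$ and the velocity $u$ obey
\begin{align}\label{NS}
\begin{cases}
v_t-u_x=0,\\
u_t+P(v)_x=(\mu(v)u_x)_x,
\end{cases}
\qquad (v,u)|_{t=0}=(v_0,u_0),
\end{align}
with pressure $P$ and viscosity $\mu$. The data tend to $(v_\pm,u_\pm)$ as $x\to\pm\infty$, and we suppose that the solution $(v^r,u^r)$ of the corresponding inviscid Riemann problem consists of rarefaction waves.

Uniform convergence to such waves, without a rate, goes back to Matsumura--Nishihara \cite{MN86,MN92} and Liu--Xin \cite{LX}; see also \cite{NYZ}. The first rate for \eqref{NS} is due to He, Huang, Liu and Xu \cite{HHLX}. For a single weak wave and a small $H^2$ perturbation, they obtained $t^{-1/8}$ in $L^4$ and $t^{-1/6}$ in $L^\infty$. For weak waves of systems with identity viscosity matrix, the same authors \cite{HHLX2} reached the heat equation rate $t^{-\frac14(1-\frac2p)}$ in $L^p$ for each integer $p\ge3$, under a smallness condition depending on $p$.

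We show that the true rate for \eqref{NS} is faster than that of the heat equation, and that no smallness is needed. In particular,
\[
\|(v-v^r,u-u^r)(t)\|_{L^4}=o(t^{-1/6}),\qquad \|(v-v^r,u-u^r)(t)\|_{L^\infty}=o(t^{-1/3}),
\]
and both statements are optimal for $H^2$ data. The exponent has a simple explanation. A hump of height $b$ and width $b^{-2}$ has $L^2$ norm of order one. Diffusion needs a time $b^{-4}$ to flatten it, while genuine nonlinearity needs only $b^{-3}$. For the Burgers equation this is made rigorous by Oleinik's one-sided estimate \cite{Oleinik}. The system \eqref{NS} has no comparison principle, and $H^2$ data may have infinite total variation, so a different argument is required.

We work with modes $y_\pm=z_\pm-Q/2$, where $z_\pm$ are the relative Riemann invariants and $Q$ is the relative gradient variable of Kanel' \cite{Kanel}. The energy of \cite{HHLX} is built on $z_\pm$ and $z_\pm-Q$. At their midpoint the viscosity becomes diagonal, up to a third-order term; derivative corrections of this type are also used in \cite{DHLX,LSWX}. Let $G$ be a probability density solving the adjoint of the scalar equation for $y=y_\pm$, as in Evans' nonlinear adjoint method \cite{Evans}. On the one hand, $\int Gy\,dx$ is almost constant in time. On the other hand, consider
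\[
Y=\int_{-\infty}^x w(v)^{-1/2}\,y|y|\,dx',\qquad w=\sqrt{-P'},
\]
where the factor $w^{-1/2}$, which comes from Lax's entropies \cite{Lax}, removes the leading effect of the other family. This function is bounded by the energy, while genuine nonlinearity forces $\int GY\,dx$ to increase at the rate $\int G|y|^3\,dx$. The two facts together bound $t\|y(t)\|_{L^\infty}^3$ by the energy.

To treat localized data we add an $L^q$ estimate, $1\le q\le2$. It uses weights that are monotone across the fans, an idea found in \cite{Goodman,HHLX2,DHLX}. The third-order term is controlled by regularizing $|y|^q$ at a level adapted to the local energy.

We mention some further related work. For scalar equations, rates toward rarefaction waves were obtained in \cite{HN}. Szepessy and Zumbrun \cite{SZ} treated small localized perturbations of weak waves of parabolic systems by pointwise Green's function bounds, and identified transversal error waves of mass $O(\log t)$. Such a wave is responsible for the logarithm in our results. For the Navier--Stokes--Fourier system, Duan, Huang, Li and Xu \cite{DHLX} proved a logarithmic $L^1$ bound and the uniform rate $t^{-12/25}$ for the solution issuing from a weak smooth profile. Chen \cite{Chen} obtained the rate $t^{-1/12}$, and $t^{-1/4}$ in time average, for small $H^2$ perturbations of a composite wave. Zhang and Zhao \cite[Remark 1.3]{ZZ} announce an extension of recent decay rates to large data.

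Section~\ref{sec2} contains the profile and the statements. The energy estimates are in Section~\ref{sec3} and the entropy identity is in Section~\ref{sec4}. Sections~\ref{sec5} and~\ref{sec6} give the $L^2$--$L^\infty$ and $L^q$ estimates. The main results are proved in Sections~\ref{sec7}--\ref{sec9}.

\section{Rarefaction profile and main results}\label{sec2}
Let $I\subset(0,\infty)$ be a compact interval on which
\begin{align}\label{hyp}
P\in C^5,\qquad \mu\in C^4,\qquad \mu>0,\qquad w:=\sqrt{-P'}>0,\qquad w'<0 .
\end{align}
We assume that $v_\pm\in I$ and that there is a state $(v_m,u_m)$ with $v_m\in I$ and
\begin{align}\label{states}
v_m\ge\max\{v_-,v_+\},\qquad u_\pm=u_m\pm\int_{v_\pm}^{v_m}w(\sigma)\,d\sigma .
\end{align}
Put $W_\pm=w(v_\pm)$ and $W_m=w(v_m)$. For $\pm x\ge0$ the Riemann solution is given by
\[
w(v^r)=W^r:=\max\{W_m,\min\{|x|/t,W_\pm\}\},\qquad u^r=u_m\pm\int_{v^r}^{v_m}w(\sigma)\,d\sigma .
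\]
The $1$-wave is absent if $v_m=v_-$, and the $2$-wave is absent if $v_m=v_+$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $\|\cdot\|=\|\cdot\|_2$. The constants $c,C$, and those implied by $\lesssim$ and $\simeq$, may depend on the equation, the end states, the solution and the exponents. They never depend on time.

\subsection{Smooth rarefaction profile}
Fix an even function $k\in C_c^\infty(-1,1)$ with $k\ge0$ and $\int k=1$. The corners of $W^r$ lie on at most four rays $x=\lambda t$. We call the sets $|x-\lambda t|\le\sqrt t$ the \emph{layers}, and fix $t_0\ge2$ so large that for $t\ge t_0$ they are disjoint and avoid $x=0$. For $t\ge t_0$ define
\[
W(t,x):=\int_\R k(\xi)W^r(t,x-\sqrt t\,\xi)\,d\xi,\qquad V:=w^{-1}(W),\qquad U:=u_m\pm\int_V^{v_m}w(\sigma)\,d\sigma\quad(\pm x\ge0).
\]
The Riemann invariants and residuals of the profile are
\[
Z_\pm:=U-u_m\mp\int_{v_m}^Vw(\sigma)\,d\sigma,\qquad R_1:=V_t-U_x,\qquad R_2:=U_t+P(V)_x-(\mu(V)U_x)_x .
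\]
With $C_0=1+\max\{W_-,W_+\}$, set $\cR:=t^{-3/2}\mathbf 1_{\rm layers}+t^{-2}\mathbf 1_{|x|\le C_0t}$.

\begin{Lem}\label{lem:profile}
For $t\ge t_0$ and $1\le p\le\infty$,
\begin{gather*}
|\p_x^j(V,U)|\lesssim t^{-(j+1)/2}\quad(1\le j\le3),\qquad |V_x|\lesssim U_x,\qquad |(\mu(V)U_x)_x|\lesssim\cR,\\
|\p_x^jR_1|\lesssim t^{-j/2}\cR\quad(j\le2),\qquad |\p_x^jR_2|\lesssim t^{-j/2}\cR\quad(j\le1),\qquad\|\cR\|_p\lesssim t^{-\frac32+\frac1{2p}},\\
Z_\pm=0\ \text{ for }\pm x\le0,\qquad \pm Z_\pm\ge0,\qquad 0\le(Z_\pm)_x\le 2U_x,\qquad |(Z_\pm)_t\pm W(Z_\pm)_x|\lesssim\cR .
\end{gather*}
Moreover, $\|(V-v^r,U-u^r)(t)\|_p\lesssim t^{-\frac12(1-\frac1p)}$.
\end{Lem}

\begin{proof}
Let $\pm x\ge0$. Outside the layers, $W=W^r$ is locally constant or equal to $|x|/t$, so $W_t\pm WW_x=0$. In a layer, $W=|\lambda|+t^{-1/2}H(\xi)$ with $\xi=(x-\lambda t)/\sqrt t$ and a fixed smooth $H$. There
\[
W_t\pm WW_x=t^{-3/2}\bigl(-\tfrac12H-\tfrac12\xi H'\pm HH'\bigr).
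\]
All assertions follow from this, from $\pm W_x\ge0$, and from the formulas $U_x=\mp WV_x$, $Z_\pm=2(U-u_m)$, $R_1=(W_t\pm WW_x)/w'(V)$ and $U_t+P(V)_x=\mp WR_1$.
\end{proof}

\subsection{Main results}
For $1\le q\le2$ let $\cX_q$ be the space with norm
\[
\|f\|_{\cX_q}:=\Bigl(\sum_{n\in\mathbb Z}\|f\|_{H^2(n,n+1)}^q\Bigr)^{1/q}.
\]
Thus $\cX_2=H^2(\R)$ and $W^{3,q}(\R)\subset\cX_q\subset H^2(\R)\cap L^q(\R)$. Fix a smooth pair $(\bar v,\bar u)(x)$ equal to $(v_\pm,u_\pm)$ for $\pm x\ge1$. We say that a solution of \eqref{NS} is \emph{of class $q$} if $(v_0-\bar v,u_0-\bar u)\in\cX_q$ and
\begin{align}\label{class}
(v-\bar v,u-\bar u)\in C([0,\infty);H^2),\qquad u_x\in L^2_{\rm loc}([0,\infty);H^2),\qquad v(t,x)\in I\ \text{ for all }(t,x).
\end{align}
The solutions studied in \cite{HHLX}, namely small $H^2$ perturbations of a weak wave, are of class $2$. For a polytropic gas, \eqref{class} holds for all data. The following statement is due to Matsumura--Nishihara \cite{MN92} when $\gamma\le2$, and Section~\ref{sec9} adapts their argument to all $\gamma$.

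\begin{Prop}\label{prop:large}
Let $P(v)=P_0v^{-\gamma}$ and $\mu(v)=\mu_0/v$, with $P_0,\mu_0>0$ and $\gamma\ge1$, and assume \eqref{states}. If $(v_0-\bar v,u_0-\bar u)\in H^2(\R)$ and $\inf v_0>0$, then \eqref{NS} has a global solution satisfying \eqref{class} for some compact $I\subset(0,\infty)$.
\end{Prop}

\begin{Thm}[Decay rates]\label{thm:main}
Assume \eqref{hyp}--\eqref{states}, and let $(v,u)$ be a solution of class $q$.

\noindent{\rm(i)} If $1<q\le2$, then for $q\le p\le\infty$,
\begin{align}\label{rateq}
\|(v-v^r,u-u^r)(t)\|_{p}=o\bigl(t^{-\frac1{q+1}(1-\frac qp)}\bigr)\qquad(t\to\infty).
\end{align}
{\rm(ii)} If $q=1$, then for $1\le p\le\infty$ and $t\ge2$,
\begin{align}\label{rate1}
\|(v-v^r,u-u^r)(t)\|_{p}\le Ct^{-\frac12(1-\frac1p)}(\log t)^{\frac12(1+\frac1p)} .
\end{align}
\end{Thm}

\begin{Thm}[Optimality]\label{thm:opt}
Assume \eqref{hyp}--\eqref{states}.

\noindent{\rm(i)} Let $1<q\le2$, and let $\vartheta(t)>0$ tend to zero as $t\to\infty$. There is $\psi^*\in\cX_q$, of arbitrarily small norm, such that every solution of class $q$ with $(v_0-\bar v,u_0-\bar u-\psi^*)\in L^1(\R)$ satisfies
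\[
\limsup_{t\to\infty}\ \vartheta(t)^{-1}\,t^{\frac1{q+1}(1-\frac qp)}\|(v-v^r,u-u^r)(t)\|_{p}=\infty,\qquad q\le p\le\infty .
\]
{\rm(ii)} If exactly one of the two waves is present, then every solution of class $1$ satisfies, for $1\le p\le\infty$ and all large $t$,
\[
\|(v-v^r,u-u^r)(t)\|_{p}\ge c\,t^{-\frac12(1-\frac1p)}(\log t)^{\frac12(1+\frac1p)} .
\]
\end{Thm}

\begin{Rem}
The viscous Burgers profile used in \cite{HHLX} differs from $(v^r,u^r)$ by $O(t^{-\frac12(1-\frac1p)})$ in $L^p$ for $p>1$; see \cite{HN}. Hence \eqref{rateq} holds for the perturbation and the relative Riemann invariants of that paper. With $q=2$, it improves the exponents $1/8$ and $1/6$ there to $1/6$ and $1/3$.
\end{Rem}

\begin{Rem}
Unlike \cite{HHLX}, we do not track how the constants depend on the size of the data. We also do not decide whether the logarithm in \eqref{rate1} is needed when both waves are present, or whether $\cX_q$ can be replaced by $H^2\cap L^q$ when $q<2$.
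\end{Rem}

From now on we translate time so that the data are prescribed at $t=t_0$, and we set
\[
\phi:=v-V,\qquad\psi:=u-U,\qquad a(t):=\|(\phi,\psi)(t)\|_\infty .
\]
The translation changes $(v^r,u^r)$ by $O(t^{-1+1/p})$ in $L^p$. By Lemma~\ref{lem:profile}, it therefore suffices to prove Theorems~\ref{thm:main} and~\ref{thm:opt}(ii) for $(\phi,\psi)$. Functions of the specific volume written without argument are evaluated at $v$.

\section{Weighted energy estimates}\label{sec3}
Let $\kappa:=w^2/\mu$ and
\[
Q:=\mu(v)v_x-\mu(V)V_x,\qquad \Sigma:=\mu(v)u_x-\mu(V)U_x=\mu\psi_x+r_0,\qquad r_0:=(\mu(v)-\mu(V))U_x .
\]
Then \eqref{NS} gives
\begin{align}\label{pert}
\phi_t=\psi_x-R_1,\qquad\psi_t=\Sigma_x+\kappa Q+r_1,\qquad Q_t=\Sigma_x+r_2,
\end{align}
where $r_1:=(\kappa(v)-\kappa(V))\mu(V)V_x-R_2$ and $r_2:=-(\mu(V)R_1)_x$. We use the abbreviations
\begin{gather*}
d_0:=|\phi_x|+|\psi_x|,\qquad d:=d_0+t^{-1/2}(|\phi|+|\psi|)+t^{1/2}\cR,\qquad\Gamma:=d+|Q_x|+|\Sigma_x|,\\
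e:=\phi^2+\psi^2+Q^2+\psi_x^2+Q_x^2 .
\end{gather*}
Lemma~\ref{lem:profile} and the boundedness of $\phi$ imply
\begin{equation}\label{pointwise}
\begin{gathered}
|Q-\mu\phi_x|+|r_0|\lesssim|\phi|/t,\qquad |r_1|\lesssim|\phi|/t+\cR,\qquad|r_2|\lesssim t^{-1/2}\cR,\\
|(r_0,r_1,r_2)_x|\lesssim d/t,\qquad|\phi_{xx}|+|\psi_{xx}|\lesssim|Q_x|+|\Sigma_x|+d_0^2+d/t .
\end{gathered}
\end{equation}
Put $\Pi:=\int_V^v(P(V)-P(\sigma))\,d\sigma\simeq\phi^2$ and $\widetilde\Pi:=P(v)-P(V)-P'(V)\phi\ge0$. Direct computation from \eqref{pert} yields the four identities
\begin{align}
&(\tfrac12\psi^2+\Pi)_t+\bigl(\psi[P(v)-P(V)-\Sigma]\bigr)_x+\psi_x\Sigma+U_x\widetilde\Pi=P'(V)\phi R_1-\psi R_2,\label{idA}\\
&(\tfrac12Q^2-\psi Q)_t+(\psi\Sigma)_x+\kappa Q^2=\psi_x\Sigma+Q(r_2-r_1)-\psi r_2,\label{idB}\\
&\tfrac12(\kappa Q^2+\mu\psi_x^2)_t-\bigl(\mu\psi_x[\Sigma_x+\kappa Q]\bigr)_x+\Sigma_x^2\nonumber\\
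&\qquad=(r_0)_x(\Sigma_x+\kappa Q)+\kappa Qr_2+\mu\psi_x(r_1)_x+\tfrac12u_x(\kappa'Q^2+\mu'\psi_x^2),\label{idC}\\
&(\tfrac12Q_x^2-\psi_xQ_x)_t+(\psi_x\Sigma_x)_x+\kappa Q_x^2=\psi_{xx}\Sigma_x-\kappa_xQQ_x+Q_x(r_2-r_1)_x-\psi_x(r_2)_x .\label{idD}
\end{align}
Add a large multiple of \eqref{idA} to \eqref{idB}, and a large multiple of \eqref{idC} to \eqref{idD}. By \eqref{pointwise} and Young's inequality, the resulting densities $e_0\simeq\phi^2+\psi^2+Q^2$ and $e_1\simeq Q^2+\psi_x^2+Q_x^2$ satisfy
\begin{align}
(e_0)_t+(j_0)_x+c\,d_0^2&\lesssim t^{-2}\phi^2+\cR\,e_0^{1/2},&|j_0|&\lesssim e_0+e_0^{1/2}|\psi_x|,\label{E0}\\
(e_1)_t+(j_1)_x+c\,(Q_x^2+\Sigma_x^2)&\lesssim d_0^3+d_0^4+d^2/t,&|j_1|&\lesssim d\,(|\Sigma_x|+d).\label{E1}
\end{align}

\begin{Lem}\label{lem:basic}
We have $\sup_t\int e_0\,dx+\int_{t_0}^\infty\|d_0\|^2\,dt<\infty$, and $a(t)\to0$ as $t\to\infty$.
\end{Lem}

\begin{proof}
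The first claim follows from \eqref{E0}, the bound $\|\cR\|\lesssim t^{-5/4}$ and Gronwall's inequality. Consequently $n(t):=\int(\kappa Q^2+\mu\psi_x^2)\,dx$ is integrable in time and $\|d\|^2\lesssim n+1/t$. Integrate \eqref{idC} and use $\|u_x\|_\infty\lesssim n^{1/2}+\|\Sigma_x\|+1/t$. This gives $n'\lesssim n^2+n+t^{-2}$, so $(\log(1+n))'$ is bounded above by an integrable function. Hence $n$ has a limit, which must be zero. Finally, $a^2\lesssim\|(\phi,\psi)\|\,\|d_0\|\to0$.
\end{proof}

A \emph{$T$-weight} is a bounded positive function $\omega\in C^1(\R)$ with $|\omega'|\le\omega/T$. For such a weight let
\[
\cE_\omega:=\int_\R\omega\,e(T,x)\,dx+T^{-1/2}\sup_{|x|\le4C_0T}\omega,\qquad A:=\sup_{T\le t\le4T}a(t).
\]
For $\omega\equiv1$ we write $E(T):=\int e(T,x)\,dx+T^{-1/2}$.

\begin{Lem}\label{lem:weighted}
For all large $T$, uniformly over $T$-weights,
\begin{align}
\sup_{T\le t\le4T}\int\omega e\,dx+\int_T^{4T}\!\!\int\omega\Gamma^2\,dx\,dt&\lesssim\cE_\omega,\label{W1}\\
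\sup_{2T\le t\le4T}\int\omega e_1\,dx+\int_{2T}^{4T}\!\!\int\omega Q_x^2\,dx\,dt&\lesssim A^2\int_T^{4T}\!\!\int\omega d_0^2\,dx\,dt+\frac{\cE_\omega}T .\label{W2}
\end{align}
Moreover $E(T)\lesssim1$. For every fixed $T\ge t_0$ there is $C_T$, independent of the $T$-weight, such that
\begin{align}\label{W3}
\sup_{t_0\le t\le T}\int\omega e\,dx\le C_T\Bigl(\int\omega\,e(t_0,x)\,dx+\sup_{|x|\le C_0T}\omega\Bigr).
\end{align}
\end{Lem}

\begin{proof}
On $[T,4T]$, \eqref{E0} gives
\[
\frac d{dt}\int\omega e_0\,dx+c\int\omega d_0^2\,dx\lesssim\frac1T\int\omega e_0\,dx+T\int\omega\cR^2\,dx .
\]
By Gronwall's inequality, $\sup_t\int\omega e_0\,dx+\iint\omega d^2\,dx\,dt\lesssim\cE_\omega$.

For $f\in\{\phi,\psi\}$ we have $\int\omega f_x^4=-\int f(\omega'f_x^3+3\omega f_x^2f_{xx})$, and therefore $\int\omega f_x^4\lesssim A^2\int\omega(f_{xx}^2+T^{-2}f_x^2)$. Since $A$ is small for large $T$, \eqref{pointwise} yields
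\[
\int\omega d_0^4\,dx\lesssim A^2\int\omega\,(Q_x^2+\Sigma_x^2+T^{-2}d^2)\,dx .
\]
Insert this into \eqref{E1}, and estimate $\int\omega d_0^3$ by $(\int\omega d_0^4)^{1/2}(\int\omega d_0^2)^{1/2}$. We obtain
\begin{align}\label{W4}
\frac d{dt}\int\omega e_1\,dx+c\int\omega(Q_x^2+\Sigma_x^2)\,dx\lesssim A^2\int\omega d_0^2\,dx+\frac1T\int\omega d^2\,dx .
\end{align}
Integration in time proves \eqref{W1}. Multiplying \eqref{W4} by $(t-T)/T$ before integrating, and using $e_1\lesssim\Gamma^2$ and \eqref{W1}, we get \eqref{W2}.

For $\omega\equiv1$ the right-hand side of \eqref{W4} is $O(\|d_0\|^2+t^{-2})$, which is integrable on $(t_0,\infty)$. Thus $E(T)\lesssim1$. On a bounded time interval $d_0$ is bounded by \eqref{class}, so \eqref{W3} follows from \eqref{E0}, \eqref{E1} and Gronwall's inequality.
\end{proof}

\section{Corrected characteristic modes and entropy identity}\label{sec4}
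\subsection{Corrected characteristic modes}
Let $\nu:=\mu/2$ and
\[
z_\pm:=\psi\mp\int_V^vw(\sigma)\,d\sigma,\qquad y_\pm:=z_\pm-\tfrac12Q,\qquad\Omega_\pm:=\tfrac12(\Sigma\mp wQ),\qquad g_\pm:=\Omega_\pm-\nu(y_\pm)_x .
\]
Note that $|z_+|+|z_-|\simeq|\phi|+|\psi|$, and that $y_\pm$ is bounded because $E\lesssim1$. By \eqref{NS}, the function $z_\pm+Z_\pm$ satisfies $(\p_t\pm w\p_x)(z_\pm+Z_\pm)=(\mu u_x)_x$. Together with the equation for $Q$ in \eqref{pert}, this gives
\begin{align}\label{yeq}
(y_\pm)_t\pm w(y_\pm)_x=(\Omega_\pm)_x+h_\pm\mp(w-W)(Z_\pm)_x,
\end{align}
where
\begin{align}\label{hdef}
h_\pm:=\pm\tfrac12w_xQ+(\mu(V)U_x)_x-\tfrac12r_2-\bigl[(Z_\pm)_t\pm W(Z_\pm)_x\bigr].
\end{align}
Since $\Sigma\mp wQ=\mu(z_\pm)_x+O(|\phi|/t)$, we have
\begin{equation}\label{gh}
\begin{gathered}
|g_\pm|\lesssim|Q_x|+|\phi|/t,\qquad|h_\pm|\lesssim(|Q|+U_x)|Q|+\cR,\\
|v_x|\lesssim|Q|+U_x,\qquad|Q|+|(y_\pm)_x|+|\Omega_\pm|\lesssim\Gamma .
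\end{gathered}
\end{equation}

\subsection{Entropy identity}
Set $\alpha(v):=w(v)^{-1/2}$. Then $\alpha'=-\alpha w'/(2w)\ge c>0$ by genuine nonlinearity. Since $y_--y_+=2w\phi+O(\phi^2)$,
\begin{align}\label{couple}
\mp\alpha\,(w-W)=\alpha'\,(y_\mp-y_\pm)+O(\phi^2).
\end{align}
Let $f(\sigma,x)$ be a $C^1$ function with locally Lipschitz first derivatives, and let $F(\sigma,x):=\int_0^\sigma f(\sigma',x)\,d\sigma'$. We write $f'$ for $\p_\sigma f$ and $\p_2$ for the derivative in the second argument. The subscript $x$ always denotes a total derivative.

\begin{Lem}\label{lem:entropy}
Evaluate $f$, $f'$ and $F$ at $(y_\pm,x)$, and put
\[
\eta_\pm:=\alpha f,\qquad J_\pm:=\pm w\eta_\pm-\alpha'F-\alpha f'\Omega_\pm-\tfrac12\alpha'fQ .
\]
Then
\begin{align}\label{ent}
(\eta_\pm)_t+(J_\pm)_x=\cS_\pm+(Z_\pm)_x\bigl[\alpha'f\mp\alpha(w-W)f'\bigr],
\end{align}
where
\[
\cS_\pm:=-(\alpha f')_x\Omega_\pm+\alpha f'h_\pm-(\alpha')_xF-\tfrac12(\alpha'f)_xQ\pm w\alpha\,\p_2f-\alpha'\p_2F .
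\]
\end{Lem}

\begin{proof}
From $(w\alpha)'=-w\alpha'$ and $v_t=u_x$ we get
\[
\alpha_t\pm(w\alpha)_x=\alpha'(u_x\mp wv_x)=\alpha'\,(y_\pm+\tfrac12Q+Z_\pm)_x .
\]
Hence
\[
(\eta_\pm)_t\pm(w\eta_\pm)_x=\alpha f'\bigl[(y_\pm)_t\pm w(y_\pm)_x\bigr]\pm w\alpha\,\p_2f+\alpha'f\,(y_\pm+\tfrac12Q+Z_\pm)_x .
\]
Substitute \eqref{yeq} and $f\,(y_\pm)_x=F_x-\p_2F$. Applying the product rule to $\alpha f'(\Omega_\pm)_x$, $\alpha'F_x$ and $\alpha'fQ_x$ gives \eqref{ent}.
\end{proof}

\section{Nonlocal \texorpdfstring{$L^2$--$L^\infty$}{L2-Linfinity} estimate}\label{sec5}

\begin{Prop}\label{prop:smooth}
For every $\theta>0$ there is $C_\theta$ such that, for all sufficiently large $T$,
\begin{align}\label{smooth}
a(4T)\le\theta\sup_{T\le t\le4T}a(t)+C_\theta\Bigl(\frac{E(T)}T\Bigr)^{1/3}.
\end{align}
\end{Prop}

\begin{proof}
Fix $x_0\in\R$ and one of the two signs, and drop the subscript $\pm$. Let $\delta\in(0,1)$ and $\mathcal T:=[(4-\delta)T,4T]$. Double integrals are taken over $\mathcal T\times\R$, and the implied constants do not depend on $\delta$ or $x_0$. Write $E=E(T)$ and
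\[
D:=\int_T^\infty\|d_0\|^2\,dt,\qquad B:=AD^{1/2}+(E/T)^{1/2}.
\]
By \eqref{W2} and \eqref{gh},
\begin{align}\label{Bbound}
\sup_{\mathcal T}\bigl(\|Q\|_{H^1}+\|z_x\|\bigr)+\Bigl(\iint(Q_x^2+g^2)\Bigr)^{1/2}\lesssim B .
\end{align}

\step1 Let $G$ solve the backward parabolic problem
\[
G_t\pm(wG)_x+(\nu G_x)_x=0\quad\text{on }\mathcal T\times\R,\qquad G(4T,x)=k(x-x_0).
\]
The coefficients are bounded and $\nu\ge c$. By the linear theory \cite{Aronson}, there is a solution $G\in C(\mathcal T;L^2)\cap L^2(\mathcal T;H^1)$ with $G\ge0$ and $\int G\,dx=1$. Its energy identity reads
\[
-\frac12\frac d{dt}\|G\|^2+\int\nu G_x^2\,dx=\pm\frac12\int w_xG^2\,dx .
\]
The Gagliardo--Nirenberg inequality gives $\|G\|_4^2\lesssim\|G\|_1\|G_x\|=\|G_x\|$, so the right-hand side is $O(\|v_x\|\,\|G_x\|)$. By Lemma~\ref{lem:basic} and $\|V_x\|^2\lesssim1/t$,
\begin{align}\label{Gx}
\iint G_x^2\lesssim\|k\|^2+\iint v_x^2\lesssim1 .
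\end{align}

\step2 By \eqref{yeq} and $\Omega=\nu y_x+g$,
\[
\frac d{dt}\int Gy\,dx=-\int G_xg\,dx+\int G\bigl[h\mp(w-W)Z_x\bigr]dx .
\]
We integrate each term over $\mathcal T$. The first contributes $O(B)$ by \eqref{Bbound} and \eqref{Gx}. The last contributes $O(\delta A)$, because $|(w-W)Z_x|\lesssim A/T$. For the middle term, \eqref{gh}, \eqref{W1} and \eqref{Bbound} give
\[
\int_{\mathcal T}\|h\|_\infty\,dt\lesssim\int_{\mathcal T}\|Q\|\,\|Q_x\|\,dt+T^{-1/2}\lesssim B+T^{-1/2}.
\]
Also, $z(4T,x_0)$ differs from $\int(Gy)(4T,x)\,dx$ by $O(\|z_x\|+\|Q\|)=O(B)$. Thus, for every $t\in\mathcal T$,
\[
|z(4T,x_0)|\le\int(G|y|)(t,x)\,dx+C(B+\delta A+T^{-1/2}).
\]
Averaging in $t$ and applying H\"older's inequality, we find
\begin{align}\label{mean}
|z(4T,x_0)|\le\Bigl(\frac1{\delta T}\iint G|y|^3\Bigr)^{1/3}+C(B+\delta A+T^{-1/2}).
\end{align}

\step3 We claim that
\begin{align}\label{cubic}
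\iint G|y|^3\lesssim E+B^{3/2}.
\end{align}
Apply Lemma~\ref{lem:entropy} with $f(\sigma)=\sigma|\sigma|$, so that $F(\sigma)=|\sigma|^3/3$. Denote the right-hand side of \eqref{ent} by $\mathcal N$. By \eqref{gh} and the boundedness of $y$,
\[
|\mathcal N|\lesssim\Gamma^2+e/T+|y|\cR+|y|^3\Gamma\lesssim\Gamma^2+e/T+y^6 .
\]
Since $\|y\|_6^6\lesssim\|y\|^4\|y_x\|^2\lesssim\|\Gamma\|^2$, \eqref{W1} gives $\iint|\mathcal N|\lesssim E$.

The function $Y(t,x):=\int_{-\infty}^x\eta\,dx'$ satisfies
\[
|Y|\lesssim E,\qquad Y_x=\eta,\qquad Y_t=-J+\int_{-\infty}^x\mathcal N\,dx'.
\]
We use $Y$ as a test function in the equation for $G$, which is justified by a spatial cutoff. Since $(\nu\eta)_x=\nu\alpha f'y_x+(\nu\alpha)_xf$, we obtain
\begin{align*}
\frac d{dt}\int GY\,dx&=\int G\bigl[\pm w\eta-(\nu\eta)_x-J\bigr]dx+O(\|\mathcal N\|_1)\\
&=\int G\Bigl[\tfrac13\alpha'|y|^3+2\alpha|y|g+y|y|\bigl(\tfrac12\alpha'Q-(\nu\alpha)_x\bigr)\Bigr]dx+O(\|\mathcal N\|_1).
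\end{align*}
Recall that $\alpha'\ge c$. Young's inequality and integration over $\mathcal T$ therefore yield
\[
\iint G|y|^3\lesssim E+\iint G\bigl(|g|^{3/2}+|Q|^3+T^{-3}\bigr).
\]
Here $T^{-2}\le E$, and $\iint G|Q|^3\le\int_{\mathcal T}\|Q\|_\infty^3\,dt\lesssim\int_{\mathcal T}\|Q\|_{H^1}^2\,dt\lesssim E$. Moreover,
\[
\iint G|g|^{3/2}\le\int_{\mathcal T}\|G\|_4\|g\|^{3/2}\,dt\lesssim\Bigl(\iint G_x^2\Bigr)^{1/4}\Bigl(\iint g^2\Bigr)^{3/4}\lesssim B^{3/2}.
\]
This proves \eqref{cubic}.

\step4 Insert \eqref{cubic} into \eqref{mean}, and use $B^{1/2}(\delta T)^{-1/3}\le B+(\delta T)^{-2/3}$. Since $T^{-1/2}\le E\lesssim1$, both $T^{-1/2}$ and $(E/T)^{1/2}$ are $O((E/T)^{1/3})$. Taking the supremum over $x_0$ and the two signs gives
\[
a(4T)\le C(\delta+D^{1/2})A+C_\delta(E/T)^{1/3}.
\]
By Lemma~\ref{lem:basic}, $D\to0$ as $T\to\infty$. Choosing $\delta$ small and then $T$ large proves \eqref{smooth}.
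\end{proof}

We shall use \eqref{smooth} through the following observation. Suppose that $\lambda(t)>0$ is continuous and that, for all large $t$,
\[
\sup_{[t/4,t]}\lambda\le4\lambda(t),\qquad a(t)\le\tfrac18\sup_{[t/4,t]}a+b(t)\lambda(t),
\]
with $b$ bounded. Then $(a/\lambda)(t)\le\frac12\sup_{[t/4,t]}(a/\lambda)+b(t)$. Hence $a/\lambda$ is bounded at infinity, and
\begin{align}\label{iter}
\limsup_{t\to\infty}a(t)/\lambda(t)\le2\limsup_{t\to\infty}b(t).
\end{align}
With $\lambda=t^{-1/3}$, this and \eqref{W2} give
\begin{align}\label{third}
a(t)+\|Q(t)\|_{H^1}+\|\psi_x(t)\|\lesssim t^{-1/3},\qquad E(t)\lesssim\|(\phi,\psi)(t)\|^2+t^{-1/2}.
\end{align}

\section{\texorpdfstring{$L^q$}{Lq} estimates}\label{sec6}

\begin{Prop}\label{prop:Lq}
For a solution of class $q$, we have $\|(\phi,\psi)(t)\|_q\to0$ if $1<q\le2$, and $\|(\phi,\psi)(t)\|_1\lesssim\log t$ if $q=1$.
\end{Prop}

\begin{proof}
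Write $\langle x\rangle=\sqrt{1+x^2}$. For large $T$, let $I_j:=[jT,(j+1)T]$ for $j\in\mathbb Z$, and set
\begin{gather*}
\cE(x):=\int_\R\exp\bigl(-\langle(x'-x)/T\rangle\bigr)\,e(T,x')\,dx'+T^{-1/2}\exp\bigl(-\langle x/T\rangle\bigr),\qquad E_j:=\cE(jT),\\
N(T):=\sum_j\Bigl(\int_{I_j}e(T,x)\,dx\Bigr)^{q/2}+T^{-q/4},\qquad M(T):=1+\sup_{t_0\le t\le T}\|(\phi,\psi)(t)\|_q^q .
\end{gather*}
Then $|\cE'|\le\cE/T$, so $\cE\simeq E_j$ on $I_j$, and $E_j\lesssim1$. The subadditivity of $\sigma\mapsto\sigma^{q/2}$ gives $\sum_jE_j^{q/2}\simeq N(T)$.

We apply Lemma~\ref{lem:weighted} with the weights $\omega=\exp(-\langle x/T-j\rangle)$. By \eqref{W3}, subadditivity and the assumption on the data, $N(T)$ and $M(T)$ are finite. By \eqref{W1}, \eqref{W2} and \eqref{third},
\begin{align}
\sup_{T\le t\le4T}\int_{I_j}e\,dx+\int_T^{4T}\!\!\int_{I_j}\Gamma^2\,dx\,dt&\lesssim E_j,\label{box1}\\
\sup_{2T\le t\le4T}\int_{I_j}Q^2\,dx+\int_{2T}^{4T}\!\!\int_{I_j}g_\pm^2\,dx\,dt&\lesssim T^{-2/3}E_j .\label{box2}
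\end{align}
Changing the length of the intervals $I_j$ by a bounded factor changes the sum in $N$ by a bounded factor. So \eqref{box1} also shows that $N(t')\lesssim N(t)$ for large $t$ and $t\le t'\le4t$.

\step1 We first prove a localized Nash-type bound,
\begin{align}\label{Nash}
N(T)\lesssim T^{\frac q4-\frac12}M(T).
\end{align}
Let $1\le\ell\le T$, and cut each $I_j$ into intervals of length comparable to $\ell$. Poincar\'e's inequality on these intervals, together with $e_1\lesssim\Gamma^2$, gives
\[
\int_{I_j}e\,dx\lesssim\ell^{1-2/q}\|(\phi,\psi)\|_{L^q(I_j)}^2+\ell^2\int_{I_j}\Gamma^2\,dx .
\]
Hence, for every $t\in[T,2T]$,
\[
N(2T)\lesssim N(t)\lesssim\ell^{\frac q2-1}M(2T)+\ell^q\sum_j\Bigl(\int_{I_j}\Gamma^2(t,x)\,dx\Bigr)^{q/2}+T^{-q/4}.
\]
Take $\ell=\theta\sqrt T$, average in $t$, and use Jensen's inequality and \eqref{box1}. Since $T^{-q/4}\le T^{q/4-1/2}$, we get
\[
N(2T)\le C\theta^qN(T)+C_\theta T^{\frac q4-\frac12}M(2T).
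\]
Fix $\theta$ with $C\theta^q\le1/4$. Then $\widetilde N(T):=T^{1/2-q/4}N(T)$ satisfies $\widetilde N(2T)\le\frac12\widetilde N(T)+CM(2T)$. As $M$ is nondecreasing, iteration gives \eqref{Nash}.

\step2 For $0<\delta\le\infty$ define an increasing convex function $f_\delta$ on $[0,\infty)$ by
\[
f_\delta(0)=0,\qquad f_\delta'(\sigma)=q\sigma^{q-1}(1+\sigma^2/\delta^2)^{(1-q)/2}.
\]
Then $f_\infty(\sigma)=\sigma^q$, $f_\delta'\le q\min\{\sigma,\delta\}^{q-1}$ and $0\le f_\delta''\le q(q-1)\sigma^{q-2}$. The constants below do not depend on $\delta$. With $K>0$ to be chosen, put
\[
\beta_\pm:=1\mp KZ_\mp\ge1,\qquad\cL_\delta(t):=\sum_\pm\int_\R\beta_\pm\,\alpha\,f_\delta(|y_\pm|)\,dx .
\]
On the time interval $[2T,4T]$ we apply Lemma~\ref{lem:entropy} with
\[
f(\sigma,x):=f_\delta\bigl(\sqrt{\sigma^2+\eps(x)^2}\bigr),\qquad\eps(x)^2:=T^{-5/3}\cE(x),
\]
and we set $\widetilde\cL:=\sum_\pm\int\beta_\pm\eta_\pm\,dx$. Since $(\sigma^2+\eps^2)^{q/2}-|\sigma|^q\le\eps^q$,
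\begin{align}\label{Lcomp}
0\le\widetilde\cL-\cL_\delta\lesssim\|\eps\|_q^q .
\end{align}
Let $\rho:=|\phi|+|\psi|+|Q|+\eps$, so that $\rho\lesssim T^{-1/3}$ by \eqref{third}. At $\sigma=y_\pm$, using $|\eps'|\le\eps/T$, we have
\begin{gather*}
0\le f\lesssim\rho^q,\qquad|f'|\lesssim\rho^{q-1},\qquad|F|\lesssim\rho^{q+1},\qquad0\le f''\lesssim\eps^{q-2},\\
|\p_2f|+|\p_2F|\lesssim\eps^q/T,\qquad|\p_2f'|\lesssim\rho^{q-1}/T .
\end{gather*}

Multiplying \eqref{ent} by $\beta_\pm$ and integrating gives
\begin{align*}
\widetilde\cL'=\sum_\pm\int\Bigl\{&\bigl[(\beta_\pm)_t\pm w(\beta_\pm)_x\bigr]\eta_\pm+\beta_\pm(Z_\pm)_x\bigl[\alpha'f\mp\alpha(w-W)f'\bigr]\\
&+(\beta_\pm)_x(J_\pm\mp w\eta_\pm)+\beta_\pm\cS_\pm\Bigr\}dx .
\end{align*}
By Lemma~\ref{lem:profile}, $\beta_\pm=1$ on the support of $(Z_\pm)_x$, and
\[
(\beta_\pm)_t\pm w(\beta_\pm)_x=-K(w+W)(Z_\mp)_x+O(\cR).
\]
By \eqref{couple} and the convexity of $f$ in $\sigma$,
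\[
\alpha'f(y_\pm,x)\mp\alpha(w-W)f'(y_\pm,x)\le\alpha'f(y_\mp,x)+C\rho^{q+1}.
\]
Fix $K$ so that $K(w+W)\alpha\ge\alpha'$ for all $v,V\in I$. After summation over the two signs, the first two terms in braces are then at most $C(\rho^{q+1}/T+\rho^q\cR)$.

The only term of $\cS_\pm$ that contains $f''$ is
\[
-\alpha f''(y_\pm)_x\bigl(\nu(y_\pm)_x+g_\pm\bigr)\le\frac{\alpha f''}{4\nu}g_\pm^2\lesssim\eps^{q-2}g_\pm^2 .
\]
The remaining terms are estimated directly by \eqref{gh} and $U_x\lesssim1/T$. We arrive at
\begin{align}\label{Lprime}
\widetilde\cL'\lesssim\int\Bigl[\eps^{q-2}(g_+^2+g_-^2)+\frac{\eps^q}T+\rho^{q-1}\Bigl(\Gamma^2+\frac\Gamma T+\cR\Bigr)+\rho^{q+1}\Bigl(\Gamma+\frac1T\Bigr)\Bigr]dx .
\end{align}

\step3 Let double integrals be taken over $[2T,4T]\times I_j$. On this set $\eps^2\simeq T^{-5/3}E_j$, $\rho\lesssim T^{-1/3}$ and $\int_{I_j}\rho^2\,dx\lesssim E_j$. By \eqref{box1}, \eqref{box2} and H\"older's inequality,
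\begin{align*}
\iint\Bigl(\eps^{q-2}g_\pm^2+\frac{\eps^q}T\Bigr)+\sup_t\int_{I_j}(\eps^q+|Q|^q)\,dx&\lesssim T^{1-\frac{5q}6}E_j^{q/2},\\
\iint\Bigl(\rho^{q-1}\Gamma^2+\frac{\rho^{q+1}}T\Bigr)&\lesssim T^{\frac{1-q}3}E_j,\\
\frac1T\iint\rho^{q-1}\Gamma\lesssim\frac1T\bigl(T^{3-q}E_j^{q-1}\bigr)^{1/2}E_j^{1/2}&=T^{\frac{1-q}2}E_j^{q/2},\\
\iint\rho^{q+1}\Gamma\lesssim T^{-\frac q3}(TE_j)^{1/2}E_j^{1/2}&=T^{\frac12-\frac q3}E_j .
\end{align*}
Since $1\le q\le2$ and $E_j\lesssim1$, each right-hand side is $O(T^{1/2-q/3}E_j^{q/2})$. By \eqref{Nash}, the sum over $j$ is $O(T^{-q/12}M(T))$. These bounds also show that $J_\pm$ is integrable, which justifies the integration in Step~2. The remaining term of \eqref{Lprime} satisfies
\[
\int_{2T}^{4T}\|\cR\|_q\|\rho\|_q^{q-1}\,dt\lesssim T^{-\frac{q-1}{2q}}M(4T)^{1-\frac1q}.
\]
Use \eqref{Lcomp} and replace $2T$ by $T$. For all large $T$ and $T\le t\le2T$, we obtain
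\begin{equation}\label{Lrec}
\begin{gathered}
\cL_\delta(t)\le\cL_\delta(T)+CT^{-\frac1{12}}M(2T)+CT^{-\frac{q-1}{2q}}M(2T)^{1-\frac1q},\\
\|Q(t)\|_q^q\lesssim T^{-\frac1{12}}M(2T).
\end{gathered}
\end{equation}

\step4 Take $\delta=\infty$, and note that $\|(\phi,\psi)\|_q^q\lesssim\cL_\infty+\|Q\|_q^q$. Summing \eqref{Lrec} over $n$ consecutive dyadic intervals gives
\[
M(2^nT)\le M(T)+C\cL_\infty(T)+CT^{-\frac1{12}}M(2^nT)+C\begin{cases}M(2^nT)^{1-1/q},&q>1,\\ n,&q=1,\end{cases}
\]
with $C$ independent of $T$ and $n$. Fix $T$ so large that $CT^{-1/12}\le1/2$. It follows that $M$ is bounded if $q>1$, and that $M(t)\lesssim\log t$ if $q=1$.

Finally, let $q>1$ and $\delta<\infty$. Since $M$ is bounded, \eqref{Lrec} gives $\|Q(t)\|_q\to0$ and $\sup_{t\ge T}\cL_\delta(t)\le\cL_\delta(T)+CT^{-c}$. Since $\|y_\pm(t)\|_\infty\to0$, we have $f_\delta(|y_\pm|)\ge\frac12|y_\pm|^q$ for large $t$. Therefore
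\[
\limsup_{t\to\infty}\|(\phi,\psi)(t)\|_q^q\lesssim\cL_\delta(T)+T^{-c}.
\]
By dominated convergence, $\cL_\delta(T)\to0$ as $\delta\to0$. Letting $\delta\to0$ and then $T\to\infty$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec7}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m(t):=\|(\phi,\psi)(t)\|_q^q$. By \eqref{third}, $E(T)\lesssim a(T)^{2-q}m(T)+T^{-1/2}$. Apply \eqref{smooth} with $\theta=1/16$. Since $\frac{2-q}3+\frac{q+1}3=1$, Young's inequality gives
\[
a(4T)\le\frac18\sup_{T\le t\le4T}a(t)+C\Bigl(\frac{m(T)}T\Bigr)^{\frac1{q+1}}+CT^{-1/2}.
\]
We now combine Proposition~\ref{prop:Lq} with \eqref{iter}. If $q>1$, the choice $\lambda=t^{-1/(q+1)}$ gives $a(t)=o(t^{-1/(q+1)})$. If $q=1$, the choice $\lambda=(\log t/t)^{1/2}$ gives $a(t)\lesssim(\log t/t)^{1/2}$. The interpolation inequality $\|(\phi,\psi)\|_p\le a^{1-q/p}m^{1/p}$ yields \eqref{rateq} and \eqref{rate1}.
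\end{proof}

For later use we record that
\begin{align}\label{Erate}
E(T)\lesssim T^{-\frac{2-q}{q+1}}\quad(q>1),\qquad E(T)\lesssim T^{-1/2}(\log T)^{3/2}\quad(q=1).
\end{align}
Denote the relevant right-hand side by $\bar E(T)$. Summing \eqref{W1} over dyadic intervals, we obtain
\begin{align}\label{sums}
\int_{t_0}^TE(t)\,dt\lesssim T\bar E(T),\qquad\int_{t_0}^T\|\Gamma(t)\|\,dt\lesssim\bigl(T\bar E(T)\bigr)^{1/2}.
\end{align}

\section{Proof of Theorem \ref{thm:opt}}\label{sec8}
\begin{proof}[Proof of Theorem~\ref{thm:opt}{\rm(i)}]
Choose $T_n\to\infty$ with $T_n>t_0$ and $\vartheta(T_n-t_0)\le4^{-n}$. Fix a nonzero function $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$, and set
\[
b_n:=2^{-n}T_n^{-\frac1{q+1}},\qquad\ell_n:=2^nT_n^{\frac q{q+1}},\qquad\psi^*(x):=\sum_{n\ge n_0}b_n\chi(x/\ell_n).
\]
The $n$-th term has $\cX_q$ norm $O(b_n\ell_n^{1/q})=O(2^{-n(1-1/q)})$. Hence $\|\psi^*\|_{\cX_q}$ is as small as we wish when $n_0$ is large.

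For $t_0\le t\le T_n$ consider
\[
m_n(t):=\int_\R\chi\Bigl(\frac{x-W_+(t-t_0)}{\ell_n}\Bigr)(\psi-W_+\phi)\,dx .
\]
Since $\ell_n\ge2^n\sqrt{T_n}$, for large $n$ both $(V,U)$ and the Riemann solution equal $(v_+,u_+)$ on the support of the cutoff. There
\[
(\p_t+W_+\p_x)(\psi-W_+\phi)=\bigl(\mu\psi_x-[P(v)-P(v_+)-P'(v_+)\phi]\bigr)_x,
\]
so $|m_n'|\lesssim\ell_n^{-1}\|\phi\|^2+\ell_n^{-1/2}\|\psi_x\|$. Note that
\[
b_n\ell_n=T_n^{\frac{q-1}{q+1}}\to\infty,\qquad T_n\bar E(T_n)/\ell_n=2^{-n}b_n\ell_n .
\]
By \eqref{sums}, $m_n(T_n)-m_n(t_0)=o(b_n\ell_n)$. The assumption on the data gives $m_n(t_0)\ge cb_n\ell_n-C$. Hence $m_n(T_n)\gtrsim b_n\ell_n$ for large $n$. By H\"older's inequality, the $L^p$ norm of $(\phi,\psi)(T_n)$ over the support of the cutoff is at least
\[
cb_n\ell_n^{1/p}\ge c\,2^{-n}\,T_n^{-\frac1{q+1}(1-\frac qp)}.
\]
Since $\vartheta(T_n-t_0)\le4^{-n}$, the claim follows.
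\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}{\rm(ii)}]
The change $(x,u)\mapsto(-x,-u)$ exchanges the two families. We may therefore assume that only the $2$-wave is present, so that $W_m=W_-<W_+$ and $Z_-\equiv0$.

\step1 We show that the fan feeds mass into the other family. Apply Lemma~\ref{lem:entropy} with the lower sign and $f(\sigma)=\sigma$, and drop the subscript. By \eqref{hdef} and \eqref{gh}, $\eta=\alpha y$ satisfies
\[
\eta_t+J_x=S_0+S_1,\qquad S_0:=\alpha(V)(\mu(V)U_x)_x,
\]
where
\[
|S_1|\lesssim(\Gamma+U_x)(\Gamma+y^2)+\cR|\phi|+t^{-1/2}\cR .
\]
By \eqref{W1} and \eqref{third}, the integral of $|S_1|$ over $[T,4T]\times\R$ is $O(E(T)^{1/2}+T^{1/6}E(T))$. By \eqref{Erate}, this is summable over dyadic $T$, so $S_1\in L^1((t_0,\infty)\times\R)$.

On the other hand, $\|S_0\|_1\lesssim1/t$. Since $U_x=-WV_x$, and $|V_x|\simeq1/t$ on an interval of length comparable to $t$, there is $c_*>0$ such that
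\begin{align}\label{production}
\int_\R S_0\,dx=\int_\R\alpha'(V)\mu(V)WV_x^2\,dx\ge\frac{c_*}t .
\end{align}

\step2 We follow this mass along the $1$-characteristics of the Riemann solution. The continuous function
\[
X(t,x):=\begin{cases}x+W_-t,&x\le W_-t,\\ 2\sqrt{W_-tx},&W_-t\le x\le W_+t,\\ \sqrt{W_-/W_+}\,(x+W_+t),&x\ge W_+t,\end{cases}
\]
is Lipschitz, with $X_t=W^rX_x$ and $X_x\simeq1$. Moreover $X\simeq t$ on the support of $S_0$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For a constant $K\ge1$ and large $T$, put
\[
\ell:=K(T\log T)^{1/2},\qquad m(t):=\int_\R\chi(X/\ell)\,\eta\,dx .
\]
Then
\[
m'=\frac1\ell\int\chi'(X/\ell)X_x\,(W^r\eta+J)\,dx+\int\chi(X/\ell)(S_0+S_1)\,dx .
\]
We have $|W^r\eta+J|\lesssim e+(W-W^r)^2+\Gamma$ and $\|W-W^r\|^2\lesssim t^{-1/2}$. So the first term is $O(\ell^{-1}E(t)+\ell^{-1/2}\|\Gamma\|)$. By \eqref{sums}, its integral over $[t_0,T]$ is $O(\Lambda+\Lambda^{1/2})$, where
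\[
\Lambda:=T\bar E(T)/\ell=K^{-1}\log T .
\]
On the support of $S_0$, the cutoff equals $1$ for $t\le c\ell$ and vanishes for $t\ge C\ell$. By \eqref{production}, the integral of the second term is therefore at least $c_*\log\ell-C$. Also $|m(t_0)|\lesssim\|y(t_0)\|_1<\infty$. Fixing $K$ large, we conclude that
\[
m(T)\ge\tfrac14c_*\log T\qquad\text{for all large }T .
\]
Finally, H\"older's inequality gives $m(T)\lesssim\ell^{1-1/p}\|(\phi,\psi)(T)\|_p+\ell^{1/2}\|Q(T)\|$, and the last term tends to zero by \eqref{third}. Hence $\|(\phi,\psi)(T)\|_p\gtrsim\ell^{-1+1/p}\log T$, which is the asserted bound.
\end{proof}

\section{Proof of Proposition \ref{prop:large}}\label{sec9}
\begin{proof}[Proof of Proposition~\ref{prop:large}]
By the classical local theory (see \cite{Kanel,MN92}), there is a local $H^2$ solution, and it can be continued as long as $v$ stays in a compact subset of $(0,\infty)$. It suffices to bound $v$ and $1/v$ independently of the existence time. The identities \eqref{idA} and \eqref{idB} do not require such bounds.

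Let $v_*:=\frac12\min\{v_-,v_+\}$ and $v^*:=2v_m$. For $v\in[v_*,v^*]$ we have $\Pi\simeq\widetilde\Pi\simeq\phi^2$. Outside this interval, $\Pi\gtrsim1+v$ and $\widetilde\Pi\gtrsim v+v^{-\gamma}$. Consequently
\[
r_0^2/\mu\lesssim U_x^2\widetilde\Pi,\qquad|\phi|\lesssim\Pi^{1/2}+\Pi,
\]
with constants depending only on the equation and the end states. Since $U_x\lesssim1/t$, we may enlarge $t_0$ so that $r_0^2/\mu\le U_x\widetilde\Pi$. Then \eqref{idA} and Gronwall's inequality give
\begin{align}\label{large1}
\sup_t\int(\psi^2+\Pi)\,dx+\iint\bigl(\mu\psi_x^2+U_x\widetilde\Pi+|\psi_x\Sigma|\bigr)\,dx\,dt\le C .
\end{align}
In particular, the set $\{x:v(t,x)>v^*\}$ has bounded measure.

Integrating \eqref{idB} and using \eqref{large1}, we find
\begin{align}\label{large2}
\tfrac14\|Q(t)\|^2+\int_{t_0}^t\!\int\kappa Q^2\,dx\,d\tau\le C+C\int_{t_0}^t\tau^{-5/4}\|Q\|\,d\tau+\int_{t_0}^t\!\int H\,dx\,d\tau,
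\end{align}
where $H:=|Q(\kappa(v)-\kappa(V))\mu(V)V_x|$ and $\kappa(v)$ is a multiple of $v^{-\gamma}$. Where $v\le v^*$, Young's inequality gives $H\le\frac12\kappa Q^2+CU_x^2\widetilde\Pi$. The integral of $H$ over $\{v>v^*\}$ is $O(\|Q\|/t)$. Hence \eqref{large2} yields $\|Q(t)\|\lesssim\log t$.

Following Kanel' \cite{Kanel}, let $\Psi(v)$ equal $\log(v_*/v)$ for $v\le v_*$, zero on $[v_*,v^*]$, and $\sqrt v-\sqrt{v^*}$ for $v\ge v^*$. Then $|\Psi(v)_x|\lesssim\Pi^{1/2}|v_x|/v$, so \eqref{large1} gives
\begin{align}\label{large3}
\|\Psi(v(t))\|_\infty\lesssim1+\|Q(t)\|.
\end{align}
In particular $v\lesssim(\log t)^2$. We can now improve the estimate on $\{v>v^*\}$ to
\[
H\le\tfrac12\kappa Q^2+Ct^{-2}v^\gamma\le\tfrac12\kappa Q^2+Ct^{-2}(\log t)^{2\gamma}.
\]
Since this set has bounded measure, \eqref{large2} shows that $\|Q(t)\|$ is bounded. By \eqref{large3}, $v$ stays in a compact subset of $(0,\infty)$.
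\end{proof}

\end{document}
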